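\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\alpha}
\newcommand{\ra}{\rho_\alpha}
\newcommand{\nn}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\g}{\mathbf g}
\newcommand{\ps}{\psi^\perp}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title[Allen--Cahn solutions from minimal surfaces]
{A short construction of entire solutions of the Allen--Cahn equation
from minimal surfaces of finite total curvature in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

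\begin{document}

\begin{abstract}
Let $M\subset\R^3$ be a complete, embedded, non-degenerate minimal surface of
finite total curvature. Del Pino, Kowalczyk and Wei proved that the Allen--Cahn
equation has entire solutions whose level sets follow a large dilation of $M$,
with prescribed logarithmic deviations at the ends, and that these solutions
inherit the index and the non-degeneracy of $M$. We give short proofs of both
results. Adding to the linearized operator a term of rank one on each normal
segment makes it coercive on $H^1(\R^3)$, and one application of the
Schauder--Tychonoff theorem then replaces the gluing and reduction procedure.
The argument also halves the required rate of separation of parallel ends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Transition layers and minimal surfaces}
We study bounded solutions of the Allen--Cahn equation
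\begin{equation}\label{ac}
S(u):=\Delta u+f(u)=0\quad\hbox{in }\R^3 .
\end{equation}
Here $f=-W'$, and $W\in C^3(\R)$ is a double-well potential, not necessarily even:
\[
W(\pm1)=0,\qquad W>0\ \hbox{ elsewhere},\qquad W''(\pm1)=\sigma_\pm^2,\quad
\sigma:=\min\{\sigma_-,\sigma_+\}>0 .
\]
The model is $W(u)=\frac14(1-u^2)^2$, for which $\sigma=\sqrt2$. The equation
$w'=\sqrt{2W(w)}$ defines an increasing solution of $w''+f(w)=0$ with
$w(\pm\infty)=\pm1$. The difference $w(t)-\operatorname{sgn}t$ and the first
three derivatives of $w$ are $O(e^{-\sigma|t|})$. We translate $w$ so that
\begin{equation}\label{center}
\int_\R t\,w'(t)^2\,dt=0,\qquad\hbox{and set}\quad c_*=\int_\R w'(t)^2\,dt .
\end{equation}

It has been understood since the work of Modica \cite{modica} that transitions
between the states $\pm1$ occur, at large scales, along minimal surfaces.
Conversely, Pacard and Ritor\'e \cite{pr} built solutions with profile $w$ across
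a given non-degenerate minimal hypersurface of a compact manifold. Del Pino,
Kowalczyk and Wei \cite{dkw} did this for minimal surfaces of finite total
curvature in $\R^3$, and so obtained many entire solutions of finite Morse index.
Recent work on the model potential shows that these examples have the typical
shape. Bounded stable solutions of \eqref{ac} are one-dimensional
\cite{cfffs,llwwww}, and those of finite index have finitely many ends, each
planar or catenoidal \cite{fs,lwww}. Our purpose is to give a simpler proof of
the results of \cite{dkw}.

\subsection{Surfaces of finite total curvature}\label{surf}
Throughout, $M\subset\R^3$ is a connected, complete, embedded minimal surface of
finite total curvature, with metric $\g$, unit normal $\nu$ and shape operator
$A=-d\nu$. For $x=(x',x_3)\in\R^3$ we write
\[
r=|x'|,\qquad \rho(x)=(4+r^2)^{1/2}.
\]
We use the following classical facts, see \cite{osserman,schoen,hk}.

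The surface is proper. After a rotation, $M\cap\{r>R_0\}$ is for large $R_0$ the
union of $m$ ends $M_k$, which are graphs of functions $F_1<\dots<F_m$ with
\begin{equation}\label{ends}
F_k(x')=a_k\log r+b_k+O(r^{-1}),\qquad a_1\le\dots\le a_m,\qquad
\sum_k a_k=0 .
\end{equation}
The expansion may be differentiated any number of times. Thus $A$ and its
derivatives are $O(\rho^{-2})$. The normal alternates from one end to the next,
and we orient $M$ so that
\begin{equation}\label{normal}
\nu=(-1)^k\,\frac{(-\nn F_k,1)}{\sqrt{1+|\nn F_k|^2}}\quad\hbox{on }M_k .
\end{equation}

Conformally, $M$ is a compact Riemann surface $\bar M$ with $m$ punctures, and
$\nu$ extends smoothly to $\bar M$. In a holomorphic coordinate $\xi$ centered
at a puncture, $r$ is comparable to $|\xi|^{-1}$, and $\g$ is a smooth positive
multiple of $|\xi|^{-4}|d\xi|^2$. We fix a smooth metric $\bar\g=\Lambda\g$ on
$\bar M$ which equals $|d\xi|^2$ near the punctures. Then $\Lambda$ is
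comparable to $\rho^{-4}$, and $\nn\Lambda=O(\rho^{-4})$.

The Jacobi operator of $M$ and its quadratic form are
\[
\JJ=\Delta_M+|A|^2,\qquad Q_M(h)=\int_M|\nn h|^2-|A|^2h^2 .
\]
The index $i(M)$ is the supremum of the dimensions of the subspaces of
$C_c^\infty(M)$ on which $Q_M$ is negative definite. Let $\KK$ be the space of
bounded solutions of $\JJ h=0$, and $J=\dim\KK$. Each Killing field
\begin{equation}\label{killing}
Y(x)=a+b\,e_3\times x,\qquad a\in\R^3,\ b\in\R,
\end{equation}
gives an element $Y\cdot\nu$ of $\KK$. One calls $M$ \emph{non-degenerate} if
$\KK$ has no other elements. The catenoid and the Costa--Hoffman--Meeks surfaces
are examples \cite{nayatani,morabito}. For such $M$ we fix a linear space $\YY$
of fields \eqref{killing} which $Y\mapsto Y\cdot\nu$ maps isomorphically onto
$\KK$.

\subsection{Main results}
Let $M_\A=\A^{-1}M$, and let $\beta_1,\dots,\beta_m$ be real numbers with
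\begin{equation}\label{beta}
\sum_k\beta_k=0,\qquad\quad
\beta_{k+1}-\beta_k>\frac2\sigma\quad\hbox{whenever }a_{k+1}=a_k .
\end{equation}

\begin{teo}\label{teo1}
Assume that $M$ is non-degenerate and that \eqref{beta} holds. There are
$\delta_0>0$ and a smooth function $h_0$ on $M$, with
$h_0=(-1)^k\beta_k\log r+O(1)$ on $M_k$, such that for every small $\A>0$
equation \eqref{ac} has a bounded solution $u_\A$ with
\begin{equation}\label{profile}
u_\A\big(y+z\nu(\A y)\big)=w\big(z-h_0(\A y)\big)+O(\A)
\end{equation}
uniformly for $y\in M_\A$ and $|z-h_0(\A y)|<\delta_0/\A$. Given
$\lambda\in(-1,1)$, the set $\{u_\A=\lambda\}$ is for small $\A$ an embedded
surface with $m$ ends. Its $k$-th end stays within distance $O(1)$ of the graph
\[
x_3=\A^{-1}F_k(\A x')+\beta_k\log|\A x'| .
\]
\end{teo}

The Morse index $m(u)$ of a solution is defined in the same way as $i(M)$, from
the form
\[
Q(\psi,\eta)=\int_{\R^3}\nn\psi\cdot\nn\eta-f'(u)\psi\eta,\qquad
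Q(\psi)=Q(\psi,\psi).
\]

\begin{teo}\label{teo2}
For small $\A$, the solution constructed in the proof of Theorem \ref{teo1} has
$m(u_\A)=i(M)$. The bounded solutions of $\Delta\psi+f'(u_\A)\psi=0$ in $\R^3$
are exactly the linear combinations of $\pp_1u_\A$, $\pp_2u_\A$, $\pp_3u_\A$ and
$x_1\pp_2u_\A-x_2\pp_1u_\A$.
\end{teo}

These are Theorems 1 and 2 of \cite{dkw}, where \eqref{beta} is assumed with
$4/\sigma$ in place of $2/\sigma$. We comment on this constant in
\S\ref{comments}.

\subsection{The method and its sources}
In \cite{dkw} the ansatz is first corrected to second order. The perturbation is
then split into an outer part, defined in $\R^3$, and an inner part, defined in
$M_\A\times\R$ and orthogonal to $w'$. The inner operator is inverted by means of
a blow-up argument and a Liouville theorem. Three nested contraction arguments
determine the two parts and the position of the interface. Pacard's streamlined
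version for closed manifolds \cite{pacard}, extended by Caju and Gaspar \cite{cg}
to allow Jacobi fields that come from isometries, keeps these three unknowns. The
variational proof of De Philippis and Pigati \cite{dp} avoids them, but it
concerns closed submanifolds without Jacobi fields, and its conclusion is
convergence of the energy measures.

We do not split the perturbation $\phi$, and we impose no orthogonality
condition. Let $P\phi$ be the integral of $\phi$ against $w'$ along normal
segments. Adding $(P\phi)w'$ to the linearized operator makes it coercive on
$H^1(\R^3)$, so that the Lax--Milgram lemma inverts it. A displacement $h$ of the
interface contributes $\A^2(\JJ h)w'$ to the equation, and we choose $h$ so that
this cancels the added term. The scheme closes because $P\phi$ solves a scalar
equation with a maximum principle, which shows that it is smaller than $\phi$ by
a factor $\A$. Neither a corrected ansatz nor any Lipschitz estimate is needed.
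The same coercivity reduces Theorem \ref{teo2} to a count of dimensions, with no
analysis of eigenfunctions.

Several ingredients are borrowed. The ansatz with logarithmic ends and the
removal of Lagrange multipliers by Killing fields come from \cite{dkw}. For a
finite-dimensional kernel, adding a projection to gain invertibility is
E.~Schmidt's classical device, see \cite{vt}. The weights in \S\ref{linear} are
used as in Combes and Thomas \cite{ct}. The study of $\JJ$ on $\bar M$ follows
\cite{fc,perezros}. In \S\ref{index}, the splitting of $Q$ along normal segments
is that of \cite{chen,dkw,cm}, the use of the normal derivative of the solution
is in the spirit of \cite{sz}, the count of dimensions has a compact counterpart
in \cite{cg}, and the growth $R^2\log R$ that our cut-off accommodates is
familiar from Liouville theorems \cite{moschini}. Apart from \S\ref{surf}, the
proofs rely only on textbook material, chiefly linear elliptic theory \cite{gt}.

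From now on $\A$ is small. Unless we say otherwise, the positive constants $c,C$
and those implicit in $O(\cdot)$ are independent of $\A$ and of the unknowns
$h_1,\phi$ introduced below.

\section{Coordinates and the Laplacian near $M_\A$}

\subsection{A tube that widens along the ends}
By \eqref{beta} we can fix a number $\mu$ with
\begin{equation}\label{mu}
1<\mu<2,\qquad 2\mu/\sigma<\beta_{k+1}-\beta_k\quad\hbox{whenever }a_{k+1}=a_k .
\end{equation}
We shall often use that $\rho^{-2\mu}$ and $\rho^{-3}\log\rho$ are both
$O(\rho^{-1-\mu})$. Let $p$ be a smooth function on $M$ equal to
$(-1)^k\beta_k\log r$ on $M_k$, and let $\ra(x)=\rho(\A x)$. For
$(y,z)\in M_\A\times\R$ and a small $\delta>0$ put
\[
X(y,z)=y+z\nu(\A y),\qquad s=z-p(\A y),\qquad
\ell(y)=\frac\delta\A+\frac\mu\sigma\log\ra(y),
\]
and define $\OO=\{|s|<\ell+3\}$ and $\NN=X(\OO)$. The width is chosen so that
\begin{equation}\label{width}
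e^{-\sigma\ell}=e^{-\sigma\delta/\A}\ra^{-\mu}.
\end{equation}
The following elementary fact is checked in the Appendix.

\begin{lemma}\label{tube}
If $\delta$ is fixed small enough, then for all small $\A$ the map $X$ is a
proper embedding of $\bar\OO$. For $x=X(y,z)\in\NN$, the numbers $\ra(x)$ and
$\ra(y)$ are comparable, and
\[
|\A zA(\A y)|\le\tfrac12,\qquad \A|x_3|\le C_0\log\ra(x)
\]
with $C_0$ independent of $\A$. The function $\operatorname{sgn}s$ extends to a
locally constant function $\HH:\R^3\setminus\{s=0\}\to\{-1,1\}$.
\end{lemma}

We use $(y,z)$ as coordinates in $\NN$, and write $\nn_y$ for the covariant
derivative of $M_\A$ at fixed $z$. Integrals in $dz$ are taken over the normal
segment $\{z:(y,z)\in\OO\}$. On this segment $|z|\le C\A^{-1}\log\ra$.

\subsection{The Laplacian}
The Euclidean metric in $\NN$ is $dz^2+\g_z$, where
$\g_z(e,e)=|e-\A zA(\A y)e|^2$. Since $A$ has trace zero,
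\begin{equation}\label{vol}
dx=j\,dy\,dz,\qquad j=1-\tfrac12z^2V,\qquad V:=\A^2|A(\A y)|^2=O(\A^2\ra^{-4}),
\end{equation}
where $dy$ is the area element of $M_\A$. If $\Delta_z$ is the Laplacian of
$\g_z$, then
\begin{equation}\label{lap}
\Delta=\pp_z^2-H\pp_z+\Delta_z,\qquad H=-\pp_z\log j=zV/j .
\end{equation}
The formula for $\g_z$ also gives
\begin{equation}\label{lapz}
\g_z^{-1}=\g_0^{-1}+\A zB_2,\qquad
\Delta_z=\Delta_{M_\A}+\A z\,(B_2\cdot\nn_y^2+\A B_1\cdot\nn_y).
\end{equation}
The tensors $B_1,B_2$ are smooth functions of $(\A y,\A z)$, and they are
$O(\ra^{-2})$ together with their derivatives. The derivatives of $X$ and
$X^{-1}$ are uniformly bounded, so local H\"older norms may be computed in either
system of coordinates.

\subsection{Norms}
We denote by $|g|_{k}(x)$ the $C^{k,1/4}$ norm of $g$ in the unit ball around
$x$, whether in $\R^3$, $M_\A$ or $M$. We shall use the interpolation inequality
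\begin{equation}\label{interp}
|g|_0(x)\le C\big(K_0+K_0^{3/4}K_1^{1/4}\big)\quad
\hbox{if }|g|\le K_0\hbox{ and }|\nn g|\le K_1\hbox{ in }B_2(x).
\end{equation}
In $\R^3$ we take the weights and norms
\[
\omega_0=\min\{1,\ra^{C_0}e^{-\A|x_3|}\},\qquad \omega=\ra^{-\mu}\omega_0,\qquad
\|g\|_k=\sup_{\R^3}\,\omega^{-1}|g|_k .
\]
All that matters about $\omega_0$ is that it decays exponentially in $x_3$ and that
\begin{equation}\label{weight}
\omega_0=1\hbox{ in }\NN,\qquad |\nn\log\omega_0|+|\nn\log\omega|\le C\A,\qquad
\int_\R\omega_0^2\,dx_3\le\frac C\A\log\ra .
\end{equation}
For functions on $M$ we set
\[
\|h\|_*=\sup_M|h|+\sup_M\rho^\mu|\nn h|_1,\qquad
\|g\|_{**}=\sup_M\rho^{1+\mu}|g|+\sup_M\rho^{\mu}|g|_0 .
\]

\section{The approximate solution}

\subsection{The ansatz}
We need an inverse of $\JJ$ modulo the finite-dimensional space $\Lambda\KK$. It
is constructed in \S\ref{jacobi}.

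\begin{prop}\label{pjac}
There is a linear operator $G$ such that, if $\|g\|_{**}<\infty$, then
\[
\JJ Gg-g\in\Lambda\KK,\qquad \|Gg\|_*\le C\|g\|_{**},\qquad
\sup|Gg|\le C\sup\rho^{1+\mu}|g| .
\]
If $g_n\to g$ pointwise and $\|g_n\|_{**}$ is bounded, then $Gg_n\to Gg$ uniformly.
\end{prop}

By \eqref{ends}, the function $\JJ p$ and its gradient are
$O(\rho^{-4}\log\rho)$. We may therefore define
\[
h_0=p-G\JJ p .
\]
This function is smooth, $\|h_0-p\|_*<\infty$, and $\JJ h_0\in\Lambda\KK$. Given
$h_1$ with $\|h_1\|_*\le1$, we put
\[
h=h_0+h_1,\qquad h_\A(y)=h(\A y),\qquad t=z-h_\A(y).
\]
Then $|t-s|\le C$, and
\begin{equation}\label{hb}
|z|\le|t|+C\log\ra,\qquad |\nn h_\A|_0\le C\A\ra^{-1},\qquad
|\nn^2h_\A|_0\le C\A^2\ra^{-1}.
\end{equation}
Let $\zeta=\zeta_0(|s|-\ell)$ in $\NN$ and $\zeta=0$ elsewhere, where
$\zeta_0:\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on
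$[2,\infty)$. The derivatives of $\zeta$ are supported in the set
$\CC=\{\ell+1\le|s|\le\ell+2\}$, where $e^{-\sigma|t|}\le Ce^{-\sigma\ell}$. We
define
\[
U=\zeta w(t)+(1-\zeta)\HH,\qquad v=\zeta w'(t),\qquad
Pg(y)=\int g(y,z)\,v(y,z)\,dz .
\]
The objects $U,v,P$ depend on $h_1$, while the coordinates and the norms do not.
By \eqref{hb},
\begin{equation}\label{vb}
|\nn_yv|+|\nn_y^2v|\le C\A\ra^{-1}e^{-\sigma|t|},\qquad Pv=c_*+O(e^{-\sigma\ell}).
\end{equation}

\subsection{The error and its projection}

\begin{lemma}\label{error}
The function $E=S(U)+\A^2(\JJ h)(\A y)\,v$ satisfies
\[
\|E\|_0\le C\A^2,\qquad |PE|\le C\A^3\ra^{-1-\mu}.
\]
\end{lemma}

\begin{proof}
Outside $\NN$ we have $E=0$. In $\NN$,
\[
S(w(t))=w'\Delta t+w''(|\nn t|^2-1)
=-w'(H+\Delta_zh_\A)+w''\,\g_z^{-1}(dh_\A,dh_\A).
\]
We insert \eqref{lapz} and the identities $H=tV+h_\A V+z^3V^2/(2j)$ and
$\Delta_{M_\A}h_\A+Vh_\A=\A^2(\JJ h)(\A y)$. This gives
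\begin{equation}\label{E}
E=\zeta\big(-Vtw'+|\nn_yh_\A|^2w''\big)+\zeta E_1+E_2,
\end{equation}
where
\begin{align*}
E_1&=\A zB_2(dh_\A,dh_\A)\,w''
-\Big(\frac{z^3V^2}{2j}+\A z\,(B_2\cdot\nn_y^2h_\A+\A B_1\cdot\nn_yh_\A)\Big)w',\\
E_2&=2w'\nn\zeta\cdot\nn t+(w-\HH)\Delta\zeta+f(U)-\zeta f(w).
\end{align*}
By \eqref{hb} and the decay of $w'$ and $w''$, we have
$|\zeta E_1|_0\le C\A^3\ra^{-3}\log\ra$. The term $E_2$ is supported in $\CC$, so
$|E_2|_0\le Ce^{-\sigma\ell}$ and $|PE_2|\le Ce^{-2\sigma\ell}$. The first term
of \eqref{E} is $O(\A^2\ra^{-2})$ in the norm $|\cdot|_0$. Since
$\int_\R tw'^2=\int_\R w''w'=0$, only the region where $\zeta\neq1$ contributes
to its projection, which is therefore $O(\A^2\ra^{-2}e^{-\sigma\ell})$. We
conclude by \eqref{width}.
\end{proof}

Next we show that $P$ almost turns the linearized operator into $\Delta_{M_\A}$.

\begin{lemma}\label{comm}
We have
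$\big|P(\Delta\phi+f'(U)\phi)-\Delta_{M_\A}P\phi\big|\le C\A\ra^{-1-\mu}\|\phi\|_2$.
\end{lemma}

\begin{proof}
By \eqref{lap} and two integrations by parts in $z$, the difference equals
\begin{multline*}
\int\phi\,\big(\pp_z^2v+f'(U)v\big)\,dz
+\int v\,\big(\Delta_z-\Delta_{M_\A}-H\pp_z\big)\phi\,dz\\
-\int\big(2\nn_yv\cdot\nn_y\phi+\phi\,\Delta_{M_\A}v\big)\,dz .
\end{multline*}
On the segment, $\phi$ and its first two derivatives are at most
$C\ra^{-\mu}\|\phi\|_2$. Since $w'''+f'(w)w'=0$, the function $\pp_z^2v+f'(U)v$
is supported in $\CC$, where it is $O(e^{-\sigma\ell})$. The operator in the
second integral has coefficients $O(\A|z|\ra^{-2})$, and
$\int|z|v\,dz\le C\log\ra$. The third integral is estimated by \eqref{vb}.
\end{proof}

\section{The proof of Theorem \ref{teo1}}\label{main}

We now prove the theorem, using Proposition \ref{pjac} and two further
propositions. The three are established in \S\S\ref{linear}--\ref{balance}.

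\subsection{Step 1: a system with a coercive linear part}
Let $\tilde U$ be a continuous function with $|\tilde U-U|\le\A$, and consider
the operator
\[
\LL\psi=-\Delta\psi-f'(\tilde U)\psi+(P\psi)\,v\quad\hbox{in }\R^3 .
\]
In this section $\tilde U=U$. The general case is needed for Theorem \ref{teo2}.

\begin{prop}\label{plin}
For all small $\A$ and all $\|h_1\|_*\le1$, the following hold.
\begin{itemize}
\item[(a)] $\langle\LL\psi,\psi\rangle\ge c\|\psi\|_{H^1}^2$ for every
$\psi\in H^1(\R^3)$.
\item[(b)] Let $\varpi$ be $\omega$ or $\omega_0$. If $\psi\in H^2_{loc}(\R^3)$
is bounded and $|\LL\psi|\le\varpi$, then $|\psi|\le C\varpi$.
\item[(c)] If $\tilde U=U$ and $\|g\|_0<\infty$, then $\LL\psi=g$ has exactly one
bounded solution, and $\|\psi\|_2\le C\|g\|_0$.
\end{itemize}
\end{prop}

We seek $u=U+\phi$. With $N(\phi)=f(U+\phi)-f(U)-f'(U)\phi$, the definitions of
$E$ and $\LL$ give the identity
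\begin{equation}\label{identity}
S(U+\phi)=\big\{E+N(\phi)-\LL\phi\big\}+\big\{P\phi-\A^2(\JJ h)(\A y)\big\}\,v .
\end{equation}
This suggests solving, for the pair $(h_1,\phi)$, the system
\begin{equation}\label{system}
\LL\phi=E+N(\phi),\qquad h_1=G\big(\A^{-2}(P\phi)(\cdot/\A)\big).
\end{equation}

\subsection{Step 2: the fixed point}
On the set
\[
\BB=\{(h_1,\phi):\ \|h_1\|_*\le1,\ \|\phi\|_2\le\A^{3/2}\}
\]
we define $T(h_1,\phi)=(\tilde h_1,\tilde\phi)$ by
\[
\tilde\phi=\LL^{-1}\big(E+N(\phi)\big),\qquad k=P\tilde\phi,\qquad
g=\A^{-2}k(\cdot/\A),\qquad\tilde h_1=Gg,
\]
where $\LL$, $E$, $N$ and $P$ are formed with the given $h_1$.

We claim that $T(\BB)\subset\BB$. We have $|N(\phi)|\le C\phi^2\le C\A^3\omega^2$
and $|\nn N(\phi)|\le C|\phi|\le C\A^{3/2}\omega$, so that
$\|N(\phi)\|_0\le C\A^2$ by \eqref{interp}. Lemma \ref{error} and Proposition
\ref{plin}(c) then give
\begin{equation}\label{phib}
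\|\tilde\phi\|_2\le C\A^2 .
\end{equation}
Now we apply $P$ to the equation for $\tilde\phi$. By Lemmas \ref{error} and
\ref{comm},
\[
\big|-\Delta_{M_\A}k+(Pv)\,k\big|\le C\A^3\ra^{-1-\mu}\quad\hbox{on }M_\A .
\]
Here $Pv\ge c_*/2$, the function $k$ tends to zero at infinity, and
$|\Delta_{M_\A}\ra^{-1-\mu}|\le C\A^2\ra^{-1-\mu}$. A multiple of
$\A^3\ra^{-1-\mu}$ is thus a barrier, and the maximum principle yields the key
estimate
\[
|k|\le C\A^3\ra^{-1-\mu}.
\]
Also $|\nn k|\le C\A^2\ra^{-\mu}$, by \eqref{phib}. In terms of $g$ these bounds
read $|g|\le C\A\rho^{-1-\mu}$ and $|\nn g|\le C\A^{-1}\rho^{-\mu}$, so
\eqref{interp} gives $\|g\|_{**}\le C\A^{1/2}$. By Proposition \ref{pjac},
\begin{equation}\label{h1b}
\|\tilde h_1\|_*\le C\A^{1/2},\qquad\sup|\tilde h_1|\le C\A .
\end{equation}
The claim follows from \eqref{phib} and \eqref{h1b}.

The set $\BB$ is convex, and by the Arzel\`a--Ascoli theorem it is compact in the
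Fr\'echet space $C^2_{loc}(M)\times C^2_{loc}(\R^3)$. The map $T$ is continuous
in this topology. Indeed, along a convergent sequence in $\BB$ the functions $U$,
$v$, $E$, $N(\phi)$ converge locally uniformly. As $P$ integrates over bounded
segments, each limit point of the $\tilde\phi$ is a bounded solution of the limit
equation, and there is only one such solution. Hence the $\tilde\phi$ converge.
The functions $g$ then converge pointwise, and the $\tilde h_1$ converge by
Proposition \ref{pjac} and compactness.

By the Schauder--Tychonoff theorem, a continuous map of a nonempty compact convex
subset of a locally convex space into itself has a fixed point. So
\eqref{system} has a solution $(h_1,\phi)\in\BB$, and it obeys the bounds
\eqref{phib} and \eqref{h1b}. We set $u=u_\A=U+\phi$. By \eqref{width},
\begin{equation}\label{ub}
\sum_{i=0}^2\big|\nn^i\big(u-w(t)\big)\big|\le C\A^2\ra^{-\mu}\ \hbox{ in }\NN,
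\qquad |u-\HH|+|\nn u|\le C\A^2\omega\ \hbox{ outside }\NN .
\end{equation}

\subsection{Step 3: conclusion}
At the fixed point, the first brace in \eqref{identity} vanishes. The second is
the value at $\A y$ of $\A^2(g-\JJ Gg-\JJ h_0)$, which belongs to $\Lambda\KK$.
Since $M$ is non-degenerate, there is a field $Y_0\in\YY$ such that
\begin{equation}\label{mult}
S(u)=(\Lambda\,Y_0\cdot\nu)(\A y)\,v .
\end{equation}
For $Y$ as in \eqref{killing}, let $|Y|=|a|+|b|$ and $Z_Y(x)=Y(\A x)\cdot\nn u(x)$.
We have $|Y(\A x)|\le C|Y|\ra$. In $\NN$ we have
$Y(\A x)\cdot\nu(\A y)=(Y\cdot\nu)(\A y)$, and
$\nn u=w'(t)\nu(\A y)+O(\A\ra^{-1})$ by \eqref{hb} and \eqref{ub}. Therefore
\[
Z_Y=(Y\cdot\nu)(\A y)\,w'(t)+O(\A|Y|)\quad\hbox{in }\NN,
\]
and by \eqref{ub} the function $Z_Y$ is bounded in $\R^3$. Since $\Lambda$ is
integrable on $M$, it follows that for $Y\in\YY$
\begin{equation}\label{pos}
\A^2\int_{\R^3}(\Lambda\,Y\cdot\nu)(\A y)\,v\,Z_Y\,dx\ \ge\
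c\int_M\Lambda\,(Y\cdot\nu)^2-C\A|Y|^2\ \ge\ c|Y|^2 .
\end{equation}

\begin{prop}\label{pbal}
For every field $Y$ of the form \eqref{killing}, $\int_{\R^3}S(u)Z_Y\,dx=0$.
\end{prop}

Taking $Y=Y_0$ and comparing with \eqref{mult} and \eqref{pos}, we find $Y_0=0$.
Thus $u$ solves \eqref{ac}. Expansion \eqref{profile}, with $\delta_0=\delta/2$,
follows from \eqref{ub} and the bound $\sup|h_1|\le C\A$.

Finally, fix $\lambda\in(-1,1)$. For small $\A$, \eqref{ub} shows that
$u=\lambda$ can hold only at points of $\NN$ where $t=w^{-1}(\lambda)+O(\A^2)$,
and that $\pp_zu>0$ at such points. So $u$ takes the value $\lambda$ exactly once
on each normal segment, and $\{u=\lambda\}$ is the image under the embedding $X$
of a graph $z=p(\A y)+O(1)$ over $M_\A$. By \eqref{normal}, its points over the
$k$-th end have the form $y+\beta_k\log|\A y'|\,e_3+O(1)$. This proves Theorem
\ref{teo1}. \qed

\section{The modified linearized operator}\label{linear}

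In this section we prove Proposition \ref{plin}. We write $\Pi\psi=(P\psi)v$.
This operator is bounded in $L^2(\R^3)$, uniformly in $\A$.

\subsection{Coercivity}
The operator $-\pp_t^2-f'(w)$ in $L^2(\R)$ has essential spectrum
$[\sigma^2,\infty)$, and the positive function $w'$ lies in its kernel. Hence $0$
is its lowest eigenvalue, and it is simple and isolated. It follows that
\begin{equation}\label{oned}
\int_\R\big(\eta'^2-f'(w)\eta^2\big)+\Big(\int_\R\eta\,w'\Big)^2\ge c\int_\R\eta^2
\qquad\hbox{for all }\eta\in H^1(\R).
\end{equation}
Choose smooth functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and
$|\nn\chi_i|^2\le C\A$, such that $\chi_1=1$ where $|s|\le\A^{-1/2}$ and $\chi_1$
is supported in the part of $\NN$ where $|s|\le2\A^{-1/2}$. For
$\psi_i=\chi_i\psi$ we have
\[
|\nn\psi|^2\ge|\nn\psi_1|^2+|\nn\psi_2|^2-C\A\psi^2 .
\]
On the support of $\chi_2$ we have $-f'(\tilde U)\ge\sigma^2/2$. On that of
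$\chi_1$ we have $f'(\tilde U)=f'(w(t))+O(\A)$ and $j=1+O(\A)$. Moreover, both
$v$ and $jv$ differ from $\chi_1w'(t)$ by $O(\A)$ in $L^2(dz)$, so that
\begin{align*}
\int_{\R^3}\psi\,\Pi\psi\,dx
&=\int_{M_\A}\Big(\int\psi v\,dz\Big)\Big(\int\psi vj\,dz\Big)dy\\
&=\int_{M_\A}\Big(\int\psi_1w'\,dz\Big)^2dy+O(\A)\|\psi\|_{L^2}^2 .
\end{align*}
We use $|\nn\psi_1|\ge|\pp_z\psi_1|$ and apply \eqref{oned} to $\psi_1$ on each
normal segment. The result is
\[
\langle\LL\psi,\psi\rangle\ge c\|\psi\|_{L^2}^2-C\A\|\psi\|_{H^1}^2 .
\]
Adding a small fixed multiple of the obvious inequality
$\langle\LL\psi,\psi\rangle\ge\|\nn\psi\|_{L^2}^2-C\|\psi\|_{L^2}^2$, we obtain (a).

\subsection{The weighted estimate}
Let $\psi$ be as in (b). Then $\Delta\psi$ is bounded, and hence so is $\nn\psi$.
Fix $x_0\in\R^3$ and let $\vartheta=e^{-\ve|x-x_0|}$, with $0<\ve\le\sigma/2$.
Then $\eta=\vartheta\psi$ belongs to $H^1(\R^3)$, and an integration by parts gives
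\[
\langle\LL\eta,\eta\rangle
=\int\eta\,\vartheta\LL\psi+\ve^2\int\eta^2+\int\eta\,(\Pi\eta-\vartheta\Pi\psi).
\]
On each normal segment,
\[
(\Pi\eta-\vartheta\Pi\psi)(z)
=\int v(z)v(z')\Big(1-\frac{\vartheta(z)}{\vartheta(z')}\Big)\eta(z')\,dz' .
\]
The factor in parentheses is at most $\ve|z-z'|e^{\ve|z-z'|}$ in absolute value,
and $v\le Ce^{-\sigma|t|}$. So the kernel has norm $O(\ve)$ in $L^2(dz\,dz')$, and
\begin{equation}\label{commutator}
\|\Pi\eta-\vartheta\Pi\psi\|_{L^2}\le C\ve\|\eta\|_{L^2}.
\end{equation}
We fix $\ve$, independent of $\A$, so small that (a) absorbs the last two terms
in the formula for $\langle\LL\eta,\eta\rangle$. Since
$\varpi(x)\le\varpi(x_0)e^{C\A|x-x_0|}$ by \eqref{weight}, we get
\[
\|\vartheta\psi\|_{L^2}\le C\|\vartheta\varpi\|_{L^2}\le C\varpi(x_0).
\]
By \eqref{commutator} the same bound holds for $\vartheta\Pi\psi$, and hence for
$\vartheta\Delta\psi$. The interior $H^2$ estimate and the embedding
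$H^2\subset L^\infty$ in $B_1(x_0)$ give $|\psi(x_0)|\le C\varpi(x_0)$, which is (b).

\subsection{Existence}
Uniqueness in (c) follows by applying (b) to all multiples of a bounded solution
of $\LL\psi=0$. For existence, let $\|g\|_0\le1$. By (a) and the Lax--Milgram
lemma there is $\psi_n\in H^1(\R^3)$ with $\LL\psi_n=g\mathbf 1_{B_n(0)}$. Since
$\Delta\psi_n\in L^2$, we have $\psi_n\in H^2\subset L^\infty$, and (b) gives
$|\psi_n|\le C\omega$. The weight $\omega$ is comparable to a constant on each
normal segment. Hence $|\Pi\psi_n|\le C\omega$, so $|\Delta\psi_n|\le C\omega$,
and $|\nn\psi_n|\le C\omega$ by interior estimates. A subsequence converges
locally uniformly to a solution of $\LL\psi=g$ with $|\psi|+|\nn\psi|\le C\omega$.
These bounds give $\|f'(U)\psi\|_0+\|\Pi\psi\|_0\le C$, and the Schauder estimates
give $\|\psi\|_2\le C$. \qed

\section{The Jacobi operator}\label{jacobi}

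By conformal invariance,
\[
\bar\JJ:=\Lambda^{-1}\JJ=\Delta_{\bar\g}+|d\nu|_{\bar\g}^2
\]
is a self-adjoint operator with smooth coefficients on the closed surface
$\bar M$. Its kernel is $\KK$, because isolated singularities of bounded solutions
are removable. Near a puncture $\Lambda^{-1}\rho^{-1-\mu}$ is comparable to
$|\xi|^{\mu-3}$. As $\mu>1$, it follows that
\begin{equation}\label{Lq}
\Lambda^{-1}\rho^{-1-\mu}\in L^q(\bar M)\quad\hbox{for some }q>1 .
\end{equation}

\subsection{Proof of Proposition \ref{pjac}}
Suppose that $|g|\le\rho^{-1-\mu}$. Then $g/\Lambda\in L^q(\bar M)$. Let $\kappa$
be its orthogonal projection onto $\KK$, and let $h=Gg\in W^{2,q}(\bar M)$ be the
solution of
\[
\bar\JJ h=g/\Lambda-\kappa
\]
that is orthogonal to $\KK$. Then $\JJ h=g-\Lambda\kappa$. Since
$W^{2,q}(\bar M)\subset C^0(\bar M)$, we have
$\sup|h|+\sup|\kappa|\le C\|g/\Lambda\|_{L^q}$. This proves the bound for
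$\sup|Gg|$ and, by dominated convergence, the last assertion of the proposition.

Near a puncture, $|\Delta_\xi h|\le C|\xi|^{\mu-3}$. We write $h$ there as a
logarithmic potential plus a bounded harmonic function, and find, in a smaller disk,
\[
|\nn_\xi h|\le C+C\int_{\R^2}\frac{|\xi'|^{\mu-3}}{|\xi-\xi'|}\,d\xi'
\le C|\xi|^{\mu-2}.
\]
The integral converges because $1<\mu<2$. In the metric $\g$ this says that
$|\nn h|\le C\rho^{-\mu}$. If $\|g\|_{**}\le1$, the right-hand side of
$\Delta_Mh=g-\Lambda\kappa-|A|^2h$ is thus $O(\rho^{-\mu})$ in the norm
$|\cdot|_0$. The Schauder estimates for $h-h(y)$ in the ball $B_2(y)\subset M$
give $|\nn h|_1(y)\le C\rho(y)^{-\mu}$. \qed

\subsection{The quadratic form}
For functions on $M$, let
\[
\|h\|_M^2=\int_M|\nn h|^2+\rho^{-1-\mu}h^2 .
\]

\begin{lemma}\label{gap}
The index $i(M)$ is finite, and $Q_M(h)\ge c\|h\|_M^2$ on a subspace of
$H^1(\bar M)$ of codimension $i(M)+J$.
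\end{lemma}

\begin{proof}
The form $Q_M$ is the quadratic form of $-\bar\JJ$. Points have zero capacity, so
$C_c^\infty(M)$ is dense in $H^1(\bar M)$. Therefore $-\bar\JJ$ has exactly $i(M)$
negative eigenvalues, while $0$ has multiplicity $J$. On the orthogonal complement
of the corresponding eigenfunctions, $Q_M(h)\ge c\|h\|_{H^1(\bar M)}^2$. Finally,
$\|h\|_M\le C\|h\|_{H^1(\bar M)}$ by \eqref{Lq} and the inequalities of H\"older
and Sobolev.
\end{proof}

\section{The balancing identity: proof of Proposition \ref{pbal}}\label{balance}

In this section $\A$ and $Y$ are fixed, and constants may depend on them. Let
$e(u)=\frac12|\nn u|^2+W(u)$ and $\hat r=(x'/r,0)$. Since $Y(\A x)$ is a Killing
field,
\[
S(u)Z_Y=\operatorname{div}\big(Z_Y\nn u-e(u)\,Y(\A x)\big).
\]
The left-hand side is integrable by \eqref{mult}. The field on the right decays
exponentially in $x_3$ by \eqref{ub}, and $Y(\A x)\cdot\hat r=a\cdot\hat r$. So we
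must show that
\begin{equation}\label{flux}
\int_{\{r=R\}}\big(Z_Y\,\pp_ru-e(u)\,a\cdot\hat r\big)\longrightarrow0
\quad\hbox{as }R\to\infty .
\end{equation}

Let $R$ be large. At the points of $\NN\cap\{r=R\}$ that lie over the $k$-th end,
we have $|x'-y'|=O(R^{-1}\log R)$. From \eqref{ends}, \eqref{normal} and
$\|h-p\|_*<\infty$ we get
\begin{equation}\label{gradt}
\nn t=\nu(\A y)-\nn h_\A=(-1)^k\Big(e_3-\frac{\gamma_k}R\,\hat r\Big)+O(R^{-\mu}),
\qquad\gamma_k=\frac{a_k}\A+\beta_k .
\end{equation}
The same formula holds for $\nn s$, while $\nn\ell=O(R^{-1})$. Far out, each end
of the surface $\{s=0\}$ is a graph over the horizontal plane. Hence a vertical
line in $\{r=R\}$ meets $\NN$ in $m$ intervals $I_k$ of length $O(\log R)$, each
of which crosses the tube from side to side. By \eqref{ub}, \eqref{gradt} and the
identity $W(w)=\frac12w'^2$, we have on $I_k$
\[
\nn u=(-1)^kw'(t)\Big(e_3-\frac{\gamma_k}R\,\hat r\Big)+O(R^{-\mu}),\qquad
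e(u)=w'(t)^2+O(R^{-\mu}).
\]
In particular $\pp_ru=O(R^{-1})$ and $(e_3\times x)\cdot\nn u=O(R^{1-\mu})$ there.
Changing variables from $x_3$ to $t$ gives
$\int_{I_k}w'(t)^2dx_3=c_*+O(R^{-\mu})$. On the rest of the line
$e(u)\le C\omega^2$, which has integral $O(R^{-2\mu}\log R)$ by \eqref{weight}.
With $\ve_R=R^{-\mu}\log R$, we conclude that
\begin{gather*}
\int_\R e(u)\,dx_3=mc_*+O(\ve_R),\qquad
\int_\R\pp_ru\ (e_3\times x)\cdot\nn u\,dx_3=O(\ve_R),\\
\int_\R\pp_ru\,\nn u\,dx_3=-\frac{c_*}R\Big(\sum_k\gamma_k\Big)e_3+O(\ve_R).
\end{gather*}
Now $\sum_k\gamma_k=0$ by \eqref{ends} and \eqref{beta}, and $a\cdot\hat r$ has
mean zero on circles. The integral in \eqref{flux} is therefore $O(R\ve_R)$, which
tends to zero because $\mu>1$. \qed

\section{The proof of Theorem \ref{teo2}}\label{index}

Let $u$ be the solution found in \S\ref{main}, with the corresponding $t$, $v$ and
$P$, and let $L=\Delta+f'(u)$. We apply Proposition \ref{plin} with $\tilde U=u$,
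so that $\LL=-L+\Pi$. Let $\DD$ be the space of functions in $H^1(\R^3)$ that
vanish for large $r$. Since $Q$ is continuous in $H^1$, the Morse index can be
computed in $\DD$.

\subsection{An approximate ground state}
The function $\Phi=\zeta\,\pp_zu$ is close to $v$, and the equation it satisfies
displays the Jacobi potential $V$. We denote by $[g]=[g](y)$ the norm of $g$ in
$L^2(dz)$ on the normal segment over $y$.

\begin{lemma}\label{ground}
We have
\begin{gather}
[\Phi-v]+[\nn_yv]+[\nn_y\Phi]+[\A z\ra^{-2}\Phi]\le C\A,\label{g1}\\
[L\Phi]\le C\A^2\ra^{-\mu},\qquad
\int\Phi\,L\Phi\,j\,dz=c_*V+O(\A^3\ra^{-1-\mu}).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ub}, the function $\Phi-v$ and its gradient are $O(\A^2\ra^{-\mu})$.
Since $|z|\le C\A^{-1}\log\ra$ on the segment, \eqref{g1} follows from \eqref{hb}
and \eqref{vb}. In the same way, $\int|\Phi|\,dz\le C$ and
$\int\Phi^2j\,dz=c_*+O(\A)$.

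The solution $u$ is of class $C^3$. Differentiating \eqref{ac} in $z$ and using
\eqref{lap}, we obtain
\[
L(\pp_zu)=(\pp_zH)\,\pp_zu-(\pp_z\Delta_z)u\quad\hbox{in }\NN .
\]
Here $\pp_zH=V+O(z^2V^2)$ and $z^2|\pp_zu|\le C\log^2\ra$. By \eqref{hb} and
\eqref{ub} we have $|\nn_y^2u|+\A|\nn_yu|\le C\A^2\ra^{-1}$, so \eqref{lapz} gives
$(\pp_z\Delta_z)u=O(\A^3\ra^{-3}\log\ra)$. In $\CC$, both $\nn u$ and $\nn^2u$ are
$O(\A^2\ra^{-\mu})$. Therefore
\[
L\Phi=V\Phi+O(\A^3\ra^{-1-\mu})+O(\A^2\ra^{-\mu})\,\mathbf 1_\CC .
\]
The set $\CC$ meets each segment in total length $2$, and
$\Phi=O(\A^2\ra^{-\mu})$ there. This gives \eqref{g2}.
\end{proof}

\subsection{Splitting the quadratic form}
By \eqref{g1}, $P\Phi=c_*+O(\A)$. Every $\psi\in\DD$ can thus be written uniquely as
\[
\psi=k(y)\Phi+\ps,\qquad P\ps=0,
\]
where $k=P\psi/P\Phi$ is a compactly supported function in $H^1(M_\A)$. Let
$\bar k=k(\cdot/\A)$. By scaling,
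\[
Q_M(\bar k)=\int_{M_\A}|\nn_yk|^2-Vk^2,\qquad
\|\bar k\|_M^2=\int_{M_\A}|\nn_yk|^2+\A^2\ra^{-1-\mu}k^2 .
\]

\begin{lemma}\label{split}
For $\psi\in\DD$ we have $Q(\ps)\ge c\|\ps\|_{H^1}^2$ and
\[
Q(\psi)=c_*Q_M(\bar k)+Q(\ps)+O(\A)\big(\|\bar k\|_M^2+\|\ps\|_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
The first assertion is Proposition \ref{plin}(a), since $\Pi\ps=0$. For the
second, an integration by parts gives
\begin{equation}\label{parts}
Q(k\Phi,\eta)=\int\nn k\cdot(\Phi\nn\eta-\eta\nn\Phi)\,dx-\int k\,\eta\,L\Phi\,dx,
\qquad\eta\in\DD .
\end{equation}
As $k$ does not depend on $z$, \eqref{vol} and \eqref{lapz} show that
\begin{equation}\label{flat}
\nn k\cdot\nn g\,dx=\big(\nn_yk\cdot\nn_yg
+O(\A|z|\ra^{-2})\,|\nn_yk|\,|\nn_yg|\big)\,dy\,dz
\end{equation}
for any function $g$. With $\eta=k\Phi$, Lemma \ref{ground} yields
\[
Q(k\Phi)=\int\big(\Phi^2|\nn k|^2-k^2\Phi\,L\Phi\big)\,dx
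=c_*Q_M(\bar k)+O(\A)\|\bar k\|_M^2 .
\]
Next take $\eta=\ps$. Differentiating the relation $\int\ps v\,dz=0$ in $y$, we get
\[
\int\Phi\,\nn_y\ps\,dz=\int\big((\Phi-v)\nn_y\ps-\ps\nn_yv\big)\,dz
=O(\A)\big([\nn_y\ps]+[\ps]\big).
\]
Together with \eqref{parts}, \eqref{flat} and Lemma \ref{ground}, this gives
\[
|Q(k\Phi,\ps)|\le C\A\int_{M_\A}\big(|\nn_yk|+\A\ra^{-\mu}|k|\big)
\big([\nn_y\ps]+[\ps]\big)\,dy\le C\A\|\bar k\|_M\|\ps\|_{H^1}.\qedhere
\]
\end{proof}

\subsection{Counting dimensions}
Let $\bar k$ range over a fixed subspace of $C_c^\infty(M)$ of dimension $i(M)$ on
which $Q_M$ is negative definite. By Lemma \ref{split}, $Q$ is negative definite
on the functions $k\Phi$, so $m(u)\ge i(M)$. The functions $Z_Y$ are bounded
solutions of $L\psi=0$, and by \eqref{pos} those with $Y\in\YY$ form a space of
dimension $J$. Both parts of the theorem will therefore follow from the next claim.

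\medskip\noindent
{\bf Claim.} {\em Let $\mathcal E_-\subset C_c^\infty(\R^3)$ be a
finite-dimensional space on which $Q$ is negative definite, and let $\mathcal E_0$
be a finite-dimensional space of bounded solutions of $L\psi=0$. Then
$\dim\mathcal E_-+\dim\mathcal E_0\le i(M)+J$.}

\medskip
Let $\DD_+$ consist of those $\psi\in\DD$ for which $\bar k$ lies in the subspace
of Lemma \ref{gap}. Its codimension in $\DD$ is at most $i(M)+J$. By Lemma
\ref{split}, $Q(\psi)\ge c(\|\bar k\|_M^2+\|\ps\|_{H^1}^2)$ on $\DD_+$ when $\A$ is
small. We fix such an $\A$, and from now on constants may depend on $\A$,
$\mathcal E_-$ and $\mathcal E_0$.

The sum $\mathcal E=\mathcal E_-+\mathcal E_0$ is direct, since $Q$ vanishes on
compactly supported solutions. As $\mathcal E$ is finite-dimensional, there is a
ball $B$ that contains the supports of the elements of $\mathcal E_-$ and on which
no nonzero element of $\mathcal E$ vanishes identically. By the above,
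\begin{equation}\label{lower}
Q(\psi)\ge c\int_B\psi^2\qquad\hbox{for }\psi\in\DD_+ .
\end{equation}

An element $\psi_0$ of $\mathcal E_0$ satisfies $\LL\psi_0=\Pi\psi_0$, and the
right-hand side is bounded and supported in $\NN$. Proposition \ref{plin}(b) and
interior estimates give $|\psi_0|+|\nn\psi_0|\le C\|\psi_0\|_{L^\infty}\,\omega_0$.
Let $\chi_n(r)$ equal $2-\frac1n\log\log r$ where $n\le\log\log r\le2n$, and extend
it by $1$ for smaller $r$ and by $0$ for larger $r$. Then $\chi_n\psi_0\in\DD$. We
test $L\psi_0=0$ with $\chi_n^2\psi_0$ and use \eqref{weight}:
\[
Q(\chi_n\psi_0)=\int\psi_0^2\,|\nn\chi_n|^2
\le\frac{C\|\psi_0\|_{L^\infty}^2}{n^2}\int_{\{n\le\log\log r\le2n\}}\frac{dr}{r\log r}
=\frac Cn\|\psi_0\|_{L^\infty}^2 .
\]
Let $\psi=\psi_-+\psi_0\in\mathcal E$, and let $n$ be so large that $\chi_n=1$ in
$B$. Then $Q(\psi_-,\chi_n\psi_0)=0$ and $Q(\psi_-)\le0$. All norms on
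$\mathcal E$ being equivalent, we obtain
\[
Q(\chi_n\psi)\le Q(\chi_n\psi_0)\le\frac Cn\int_B\psi^2 .
\]
For large $n$, comparison with \eqref{lower} shows that $\chi_n\psi\in\DD_+$ only
if $\psi=0$. Thus $\psi\mapsto\chi_n\psi$ induces an injection of $\mathcal E$
into $\DD/\DD_+$. This proves the claim, and Theorem \ref{teo2}. \qed

\section{Further comments}\label{comments}

\subsection{The separation of parallel ends}
For the model potential, the constant in \eqref{beta} is $2/\sigma=\sqrt2$. By
\cite[Theorem 1.4]{fs} and the energy bound of \cite{lwww}, the logarithmic growth
rates of consecutive ends of a bounded solution of finite index differ by more
than $\sqrt2$. In Theorem \ref{teo1} these rates are $a_k/\A+\beta_k$. So for this
potential the inequality in \eqref{beta} is necessary for a solution with the
properties of Theorems \ref{teo1} and \ref{teo2} to exist.

\subsection{Uniqueness}
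Unlike a contraction argument, the Schauder--Tychonoff theorem does not say that
the solution of \eqref{system} is unique. Neither theorem requires this, since the
arguments above apply to every solution of \eqref{system} in $\BB$.

\section{Appendix: proof of Lemma \ref{tube}}

We first recall why $b_{k+1}>b_k$ when $a_{k+1}=a_k$. Otherwise the positive
function $d=F_{k+1}-F_k$ tends to zero, and $\nn d=O(r^{-2})$. As a difference of
two solutions of the minimal surface equation, it satisfies
$\operatorname{div}(B\nn d)=0$ with $B$ bounded and positive definite. Let
$0<\ve<\min_{r=2R_0}d$. We test the equation with $(\ve-d)_+$ in $\{2R_0<r<R\}$.
The boundary term is $O(R^{-1})$, so $\nn d=0$ wherever $r>2R_0$ and $d<\ve$. This
is impossible for a positive function that tends to zero.

It now follows from \eqref{ends} and \eqref{mu} that there are $c_1>0$ and a large
$R_1$ such that, for small $\A$,
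\begin{equation}\label{sep}
F_{k+1}-F_k+\A(\beta_{k+1}-\beta_k)\log r\ \ge\ c_1+2\A\frac\mu\sigma\log\rho
\qquad\hbox{for }r\ge R_1 .
\end{equation}

Multiply all lengths by $\A$. The points of $X(\bar\OO)$ become
\[
x=y+\tau\nu(y),\qquad y\in M,\qquad
|\tau-\A p(y)|\le\delta+3\A+\A\frac\mu\sigma\log\rho(y).
\]
In particular $|\tau|\le\delta+C\A\log\rho(y)$. Since $A=O(\rho^{-2})$, we have
$|\tau A|\le\frac12$ for small $\delta$ and $\A$, so $X$ is a local diffeomorphism.
The horizontal part of $\nu$ is $O(\rho^{-1})$, so $|x'-y'|\le C(\delta+\A)<1$.
Hence $\rho(x)$ and $\rho(y)$ are comparable, $X$ is proper, and
$|x_3|\le C_0\log\rho(x)$.

To prove injectivity, suppose that $x$ has two such representations, with base
points $y_1$ and $y_2$. If $r(x)\le R_1$, both lie in a fixed compact part of $M$,
and the representations coincide for small $\delta$ and $\A$ by the tubular
neighborhood theorem. If $r(x)>R_1$, both lie on the ends, and a base point on
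$M_k$ forces
\[
\big|x_3-F_k(x')-\A\beta_k\log r(x)\big|\le C(\delta+\A)+\A\frac\mu\sigma\log\rho(x).
\]
By \eqref{sep}, $y_1$ and $y_2$ lie on the same end $M_k$ once
$2C(\delta+\A)<c_1$. Then $y_1'$ and $y_2'$ are critical points of
\[
y'\longmapsto|x'-y'|^2+\big(x_3-F_k(y')\big)^2
\]
in the unit disk around $x'$. In that disk the Hessian is $2I+O(r^{-2}\log r)$,
which is positive definite if $R_1$ was chosen large. Hence $y_1=y_2$, and $X$ is
injective.

Finally, $\{s=0\}$ is a connected, properly embedded surface in $\R^3$. By the
Jordan--Brouwer theorem its complement has two components, one on each side. We
let $\HH=\pm1$ on the component that contains $\{\pm s>0\}$. \qed

\end{document}
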